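\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{Statistical inference for rough volatility:\\ A short proof of the minimax rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the logarithm of the spot variance of an asset is a fractional Brownian motion with Hurst index $H$ and scale $\eta$, and that the price is observed at $n$ equidistant times. Chong, Hoffmann, Liu, Rosenbaum and Szymanski showed that, for $H<3/4$, the minimax rates for $H$ and $\eta$ are $n^{-1/(4H+2)}$ and $n^{-1/(4H+2)}\log n$. We give a short, self-contained proof of this theorem. A Fourier series reduces the lower bound to a comparison of independent Gaussian variables. For the upper bound, we match two empirical energy levels with their exact expectations, so that no high-order expansion and no iterated bias correction is needed. The proof covers all $H\in(0,1)$ and bounds the mean square error.
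\end{abstract}

\noindent\textit{MSC classification:} Primary 60G22, 62C20; secondary 62F12, 62M09.\\
\textit{Keywords:} Rough volatility, fractional Brownian motion, minimax optimality, minimum distance estimation, Poincar\'e inequality.

\section{Introduction}

\subsection{The rough volatility problem}

Following the empirical study \cite{GJR}, log-volatility is often described by a fractional Brownian motion with a small Hurst index. The basic model for the log-price is
\begin{equation}\label{eq:model}
S_t=S_0+\int_0^t\sigma_s\,dB_s,\qquad \sigma_t^2=\sigma_0^2\exp(X_t),\qquad X_t=\eta W^H_t,
\end{equation}
where $W^H$ is a standard fractional Brownian motion, independent of the Brownian motion $B$. Only $S_0,S_{1/n},\dots,S_1$ are observed. The main theorem of Chong, Hoffmann, Liu, Rosenbaum and Szymanski \cite[Theorems 4 and 11]{CHLRS} states that
\[
v_n(H)=n^{-1/(4H+2)}\qquad\text{and}\qquad w_n(H)=v_n(H)\log n
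\]
are the minimax rates for estimating $H$ and $\eta$ over compact subsets of $(0,3/4)\times(0,\infty)$ with non-empty interior. Our purpose is to give a simpler proof of both the lower and the upper bound.

\subsection{The minimax rate in the literature}

The rate $v_n(H)$ was found by Gloter and Hoffmann \cite{GH} for a fractional Brownian motion with $H>1/2$ observed in additive noise. Rosenbaum \cite{R} obtained it for stochastic volatility, again with $H>1/2$. For additive Gaussian noise the data are Gaussian, and spectral and likelihood methods cover all $H$, see \cite{S,ST}. The paper \cite{CLT} reaches the same rate, with a central limit theorem, in a semiparametric class of rough models. It uses a number of debiasing steps that grows as $H\downarrow0$.

For Model \eqref{eq:model} with small $H$, the only proof known to us is that of \cite{CHLRS}. Its lower bound imports from \cite{GH} a coupling of two wavelet-type expansions. The basis depends on $H$, and this calls for correction terms and a transformation of the probability space. Its upper bound has to deal with the fact that log-integrated variance is a nonlinear functional of $X$. This functional is expanded to an order proportional to $1/H$, and the moments of the terms are controlled through Isserlis' theorem. The resulting bias is then removed by an iteration whose length is also proportional to $1/H$.

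\subsection{Results of the paper}

We prove the theorem for compact subsets of $(0,1)\times(0,\infty)$, and with the upper bound in mean square. No result of \cite{CHLRS} or \cite{GH} is used.

\subsubsection*{The lower bound}
We keep the two hypotheses of \cite{GH}, and their idea of treating low and high frequencies differently. But we expand $W^H$ in the trigonometric series of Igl\'oi \cite{I} and Ndaoud \cite{N}, see also Picard \cite{Pic}. Its coefficients are independent and its basis does not depend on $H$. The proof then amounts to applying twice an elementary bound on the distance between products of centred Gaussian laws.

\subsubsection*{The upper bound}
As in \cite{CHLRS}, we compute energy levels from pre-averaged logarithms of squared returns. We use second-order differences \cite{IL} and select the scale by a thresholding rule of the type used in \cite{GH}. Two things change.

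First, we fit the exact expectations of the energy levels. This is the principle behind the method of moments and indirect inference \cite{GMR}; it is applied to fractional volatility in \cite{BCPV}, in a stationary long-span setting. Its benefit here is that the deviation from exact scaling need not be computed, nor be smaller than $v_n(H)$. It only needs a small Lipschitz constant in $(H,\eta)$, and a first-order estimate gives that.

Second, we bound variances by the Gaussian Poincar\'e inequality. The derivative of log-integrated variance is a probability measure, and the bound holds whatever this measure is. Thus the nonlinearity is differentiated only once, however small $H$ is.

\subsubsection*{Organisation of the paper}
Section \ref{sec:results} states the results and Section \ref{sec:discussion} comments on them. The lower bound is proved in Section \ref{sec:lower}, and the upper bound in Sections \ref{sec:energyproof} and \ref{sec:upper}. Appendix \ref{app} proves three elementary Gaussian inequalities.

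\section{The rough volatility model}\label{sec:results}

\subsection{Model and notation}

The parameter $\theta=(H,\eta)$ belongs to a compact set $\mathcal D\subset(0,1)\times(0,\infty)$. We fix a rectangle
\[
\mathcal D\subset\Theta=[H_-,H_+]\times[\eta_-,\eta_+]\subset(0,1)\times(0,\infty).
\]
We take $S_0=0$ and $\sigma_0=1$; the estimator below is unaffected by these two constants. The sample size is any integer $n\ge6$. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable. Unless stated otherwise, $C$ denotes a constant that depends only on $\Theta$ and may change from line to line.

For $x\in C([0,1])$ and $I_i=[(i-1)/n,i/n]$, put
\[
A_i(x)=n\int_{I_i}x_t\,dt,\qquad L_i(x)=\log\Big(n\int_{I_i}e^{x_t}\,dt\Big).
\]
We have $L_i(x+a)=L_i(x)+a$ for constants $a$. The map $L_i$ is continuously Fr\'echet differentiable, and its derivative at $x$ is integration against the probability measure
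\begin{equation}\label{eq:p}
p_i^x(dt)=n\,e^{x_t-L_i(x)}\mathbf 1_{I_i}(t)\,dt .
\end{equation}
Given $X$, the rescaled returns $\sqrt n\,(S_{i/n}-S_{(i-1)/n})$ are independent with laws $\mathcal N(0,e^{L_i(X)})$. Hence
\begin{equation}\label{eq:Y}
Y_i:=\log\big(n(S_{i/n}-S_{(i-1)/n})^2\big)=L_i(X)+\varepsilon_i ,
\end{equation}
where the $\varepsilon_i$ are i.i.d.\ $\log\chi^2_1$ variables independent of $X$. They have variance $\pi^2/2$ and moments of all orders.

\subsection{Minimax lower bound}

\begin{thm}\label{thm:lower}
If $\mathcal D$ has non-empty interior, there exists $c>0$ such that
\begin{align*}
\liminf_{n\to\infty}\ \inf_{\widehat H}\ \sup_{\theta\in\mathcal D}\ \PP_\theta\big(|\widehat H-H|\ge c\,v_n(H)\big)&\ge\tfrac14,\\
\liminf_{n\to\infty}\ \inf_{\widehat\eta}\ \sup_{\theta\in\mathcal D}\ \PP_\theta\big(|\widehat\eta-\eta|\ge c\,w_n(H)\big)&\ge\tfrac14,
\end{align*}
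the infima being over all measurable functions of $(S_{i/n})_{0\le i\le n}$.
\end{thm}

The proof is in Section \ref{sec:lower}.

\subsection{Energy levels}\label{sec:energy}

Let $1\le m\le n/3$ be a block length. Put $h=m/n$ and $N=\lfloor n/(3m)\rfloor$, so that $N\ge1/(6h)$. Define weights $\psi_1,\dots,\psi_{3m}$ by $\psi_i=-2/m$ for $m<i\le2m$ and $\psi_i=1/m$ otherwise. They satisfy
\begin{equation}\label{eq:psi}
\sum_i\psi_i=\sum_i i\,\psi_i=0,\qquad\sum_i|\psi_i|=4,\qquad\sum_i\psi_i^2=6/m .
\end{equation}
For $0\le k<N$, let $d_k(x)=\sum_{i=1}^{3m}\psi_iL_{3km+i}(x)$. This quantity depends only on the increments of $x$ over $T_k=[3kh,3(k+1)h]$, so the variables $d_k(X)$ all have the same law. The energy level and its empirical version are
\[
q_m(\theta)=\E_\theta\big[d_0(X)^2\big],\qquad
\widehat Q_m=\frac1N\sum_{k=0}^{N-1}\Big(\sum_{i=1}^{3m}\psi_iY_{3km+i}\Big)^2-\frac{3\pi^2}{m}.
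\]
Their dependence on $n$ is left implicit. Note that $q_m$ is a known deterministic function on $\Theta$. It is close to a power of $h$, with a constant involving
\[
\kappa(H)=\frac{24\cdot4^H-9\cdot9^H-15}{(2H+1)(2H+2)} .
\]
The numerator is strictly concave in the variable $4^H$ and vanishes at $H=0$ and $H=1$. So $\kappa$ is smooth and positive on $(0,1)$.

\begin{prop}\label{prop:mean}
Define $r_m$ by $q_m(\theta)=\eta^2\kappa(H)h^{2H}\big(1+r_m(\theta)\big)$. For $1\le m\le n/3$ and $\theta,\theta'\in\Theta$,
\[
|r_m(\theta)|\le Cm^{-H_-},\qquad |r_m(\theta)-r_m(\theta')|\le Cm^{-H_-}(\log n)\,|\theta-\theta'| .
\]
\end{prop}

\begin{prop}\label{prop:var}
For $1\le m\le n/3$ and $\theta\in\Theta$,
\[
\E_\theta\big[(\widehat Q_m-q_m(\theta))^2\big]\le C\,h\,\big(h^{2H}+m^{-1}\big)^2 .
\]
\end{prop}

Both propositions are proved in Section \ref{sec:energyproof}.

\subsection{Construction of the estimator}

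Choose the first dyadic block length at which the energy reaches the order of the noise:
\[
\widehat m=\min\big\{m\in\{1,2,4,\dots\}:\ m\le n/6,\ m\widehat Q_m\ge1\big\},
\]
with $\widehat m=1$ if the set is empty. Then fit two energy levels:
\begin{equation}\label{eq:est}
\widehat\theta_n=(\widehat H_n,\widehat\eta_n)\in\operatorname*{arg\,min}_{\vartheta\in\Theta}\ \max_{m\in\{\widehat m,2\widehat m\}}m\,\big|\widehat Q_m-q_m(\vartheta)\big| .
\end{equation}
The criterion is continuous by Proposition \ref{prop:mean}. We take the lexicographically first minimiser, which is measurable.

\begin{thm}\label{thm:upper}
For all $n\ge6$ and $\theta\in\Theta$,
\[
\E_\theta\big[(\widehat H_n-H)^2\big]\le C\,v_n(H)^2,\qquad \E_\theta\big[(\widehat\eta_n-\eta)^2\big]\le C\,w_n(H)^2 .
\]
In particular, $(\widehat H_n-H)/v_n(H)$ and $(\widehat\eta_n-\eta)/w_n(H)$ are bounded in $\PP_\theta$-probability, uniformly over $\mathcal D$.
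\end{thm}

The proof is in Section \ref{sec:upper}.

\section{Discussion}\label{sec:discussion}

\begin{itemize}
\item \textbf{Comparison with \cite{CHLRS}.} Theorems \ref{thm:lower} and \ref{thm:upper} give the minimax theorem of \cite{CHLRS} for both parameters, with the same uniformity and without knowledge of $H$. The restrictions to $H<3/4$ and to dyadic $n$ disappear. The rates are attained by a different estimator, and we make no claim about the iterated estimator of \cite{CHLRS}. The piecewise constant model that prepares the ground there is not needed here and is not treated.

\item \textbf{About the remainder $r_m$.} The proof of Proposition \ref{prop:mean} gives $|r_m(\theta)|\le Cm^{-H}$. At the relevant block length $m\asymp n^{2H/(2H+1)}$, this bound exceeds $v_n(H)$ in order exactly when $H<1/2$. It is therefore too weak for an estimator based on the ratio $\widehat Q_{2m}/\widehat Q_m$. In \eqref{eq:est} the remainder creates no bias, and all we use is that $r_m$ is small with Lipschitz constant $o(1/\log n)$.

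\item \textbf{Implementation and feasibility.} We have no closed formula for $q_m$, but it can be evaluated by simulating $X$, and an approximation suffices. Suppose that each $mq_m$ is known to within $n^{-1/2}$ uniformly on $\Theta$, and that the minimum in \eqref{eq:est} is attained to within $n^{-1/2}$. Then \eqref{eq:match} below holds with an extra term $3n^{-1/2}\le3v_n(H)$, and Theorem \ref{thm:upper} is unchanged. Our constants deteriorate as $H_-\downarrow0$, and we have not studied the behaviour of the estimator in small samples.
\end{itemize}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

\subsection{Preparations for the proof}

Put $\phi_0(t)=t$ and, for $k\ge1$, $\phi_k(t)=\sin(k\pi t)$ and $\phi_{-k}(t)=1-\cos(k\pi t)$. Let $(Z_k)_{k\in\mathbb Z}$ be independent standard Gaussian variables. The following expansion is the one in \cite{N}. We derive it in Section \ref{sec:series}, since we also need to control its dependence on $H$.

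\begin{prop}\label{prop:series}
For $H\neq1/2$ there are numbers $b_k(H)$ such that
\[
\sum_{k\in\mathbb Z}b_{|k|}(H)^{1/2}Z_k\,\phi_k(t),\qquad t\in[0,1],
\]
converges in $L^2$ for each $t$ and is a standard fractional Brownian motion with index $H$. Here $b_0(H)=H\mathbf 1_{\{H>1/2\}}$ and $b_k(H)=k^{-1-2H}e^{\beta_k(H)}$ for $k\ge1$. The functions $\beta_k$ and their derivatives are bounded on compact subsets of $(0,1)\setminus\{1/2\}$, uniformly in $k$.
\end{prop}

\subsection{Completion of proof}

Fix an interior point $\theta=(H,\eta)$ of $\mathcal D$ with $H\ne1/2$. For $\gamma\in(0,1]$, set
\[
\epsilon=\gamma\,v_n(H),\qquad K=\lceil n^{1/(2H+1)}\rceil,\qquad\theta'=(H',\eta')=(H+\epsilon,\ \eta K^{\epsilon}).
\]
Then $\epsilon^2K\le2\gamma^2$ and $nK^{-2H}\le K$. Also $\theta'\to\theta$, so $\theta'\in\mathcal D$ for large $n$. In this proof $n$ is large, and $C$ may depend on $\theta$ but not on $\gamma$ or $n$.

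Let $a_k=\eta\,b_{|k|}(H)^{1/2}$ and $a_k'=\eta'\,b_{|k|}(H')^{1/2}$, the index $k=0$ being omitted if $H<1/2$. By Proposition \ref{prop:series},
\begin{equation}\label{eq:ratio}
\Big|\log\frac{a_k'}{a_k}-\epsilon\log\frac K{|k|\vee1}\Big|\le C\epsilon .
\end{equation}
Consider continuous versions of the three processes
\[
X=\sum_ka_kZ_k\phi_k,\qquad
\widetilde X=\sum_{|k|\le K}a_k'Z_k\phi_k+\sum_{|k|>K}a_kZ_k\phi_k,\qquad
X'=\sum_ka_k'Z_k\phi_k .
\]
Their variances are at most $2\eta_+^2$. Let $P$, $\widetilde P$, $P'$ be the laws of the observations when these processes serve as the log-variance in \eqref{eq:model}. Thus $P$ and $P'$ correspond to $\theta$ and $\theta'$. Write $\dtv(P,P')=\sup_A|P(A)-P'(A)|$.

\subsubsection*{Low frequencies}
The laws $P$ and $\widetilde P$ arise from the laws of the vectors $(a_kZ_k)_{|k|\le K}$ and $(a'_kZ_k)_{|k|\le K}$ through the same Markov kernel: add the independent high-frequency part, then generate the prices. A Markov kernel does not increase $\dtv$. By Lemma \ref{lem:tv} and \eqref{eq:ratio},
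\[
\dtv(P,\widetilde P)^2\le\sum_{|k|\le K}\log^2\frac{a_k'}{a_k}\le C\epsilon^2\sum_{k=1}^K\Big(1+\log\frac Kk\Big)^2\le C\epsilon^2K\le C\gamma^2 .
\]

\subsubsection*{High frequencies}
For $|k|>K$, \eqref{eq:ratio} gives $a_k'\le Ca_k$, and so $|a_k'-a_k|\le C\epsilon\,a_k\,(1+\log(|k|/K))$. As $|\phi_k|\le2$,
\[
\sup_t\|\widetilde X_t-X_t'\|_2^2\le C\epsilon^2\sum_{k>K}k^{-1-2H}\Big(1+\log\frac kK\Big)^2\le C\epsilon^2K^{-2H}.
\]
Apply Lemma \ref{lem:tv} to the conditional laws of the rescaled returns given $(Z_k)$, and then average. Jensen's inequality and Lemma \ref{lem:log} give
\[
\dtv(\widetilde P,P')^2\le\sum_{i=1}^n\|L_i(\widetilde X)-L_i(X')\|_2^2\le C\epsilon^2nK^{-2H}\le C\gamma^2 .
\]

\subsubsection*{Conclusion}
Fix $\gamma$ so small that $\dtv(P,P')\le1/2$. For any estimator $\widehat H$, the events $\{|\widehat H-H|<\epsilon/2\}$ and $\{|\widehat H-H'|<\epsilon/2\}$ are disjoint. Hence
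\[
P\big(|\widehat H-H|\ge\epsilon/2\big)+P'\big(|\widehat H-H'|\ge\epsilon/2\big)\ge1-\dtv(P,P')\ge\tfrac12 .
\]
Since $\epsilon\log n\to0$, we have $v_n(H')/v_n(H)\to1$. This proves the first claim for any $c<\gamma/2$. The same argument proves the second one, with a smaller $c$ if necessary, because
\[
\eta'-\eta\ge\eta\,\epsilon\log K\ge\frac{\gamma\eta}{2H+1}\,w_n(H).
\]
\qed

\subsection{Proof of Proposition \ref{prop:series}}\label{sec:series}

Let $f(t)=|t|^{2H}-b_0t^2$ and $b_k=-\int_0^1f(t)\cos(k\pi t)\,dt$ for $k\ge1$. If $H<1/2$, integrate by parts once. If $H>1/2$, integrate by parts three times, using $f'(0)=f'(1)=0$. Substituting $u=k\pi t$ then gives
\[
(k\pi)^{1+2H}b_k=
\begin{cases}
2H\,J_k(1-2H),&H<1/2,\\
2H(2H-1)(2-2H)\,J_k(3-2H),&H>1/2,
\end{cases}
\]
where, for $\alpha\in(0,2)$,
\[
J_k(\alpha)=\int_0^{k\pi}\frac{\sin u}{u^\alpha}\,du=\frac{1-(-1)^k}{(k\pi)^\alpha}+\alpha\int_0^{k\pi}\frac{1-\cos u}{u^{1+\alpha}}\,du .
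\]
The last integrand is nonnegative and is integrable on $(0,\infty)$, even after multiplication by $|\log u|$. So on compact subsets of $(0,2)$, and uniformly in $k\geq1$, the function $J_k$ is bounded above and away from zero, and $J_k'$ is bounded. This proves the claims on $\beta_k$.

In particular $(b_k)$ is summable. The even continuous function $f$ is therefore the sum of its Fourier series on $[-1,1]$. As $f(0)=0$, this reads
\[
|t-s|^{2H}=b_0(t-s)^2+2\sum_{k\ge1}b_k\big(1-\cos(k\pi(t-s))\big)=\sum_{k\in\mathbb Z}b_{|k|}\big(\phi_k(t)-\phi_k(s)\big)^2
\]
for $s,t\in[0,1]$. Thus the series defines a centred Gaussian process that vanishes at $0$ and whose increments have variance $|t-s|^{2H}$. \qed

\section{Proof of the results of Section \ref{sec:energy}}\label{sec:energyproof}

If $\nu$ and $\nu'$ are compactly supported signed measures of total mass zero, the covariance function of $X$ gives
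\begin{equation}\label{eq:cov}
\E_\theta\Big[\int X\,d\nu\int X\,d\nu'\Big]=-\frac{\eta^2}2\iint|s-t|^{2H}\,\nu(ds)\,\nu'(dt).
\end{equation}

\subsection{Proof of Proposition \ref{prop:mean}}

Since $\Theta$ is convex, it suffices to prove the Lipschitz bound when $\delta=|\theta-\theta'|\le1/\log n$.

\subsubsection*{A coupling}
Let $\mu(d\lambda)=4\sin^2(\lambda/2)\,d\lambda$ on $(0,\infty)$. Put $f_\theta(\lambda)=\eta\,c_H\lambda^{-H-1/2}$, where $c_H=(\int\lambda^{-2H-1}\mu(d\lambda))^{-1/2}$ is smooth and positive. With two independent Brownian motions $B^{(1)}$ and $B^{(2)}$, consider the usual spectral representation
\[
X_t^\theta=\int_0^\infty f_\theta(\lambda)\big(\sin(\lambda t)\,dB^{(1)}_\lambda+(1-\cos(\lambda t))\,dB^{(2)}_\lambda\big).
\]
Write $X$ and $X'$ for continuous versions of $X^\theta$ and $X^{\theta'}$. For $\ell=|t-s|>0$, the substitution $\lambda\mapsto\lambda/\ell$ shows that $\|X_t-X_s\|_2=\eta\ell^H$, so $X$ has the law of $\eta W^H$. It also shows that
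\[
\|(X_t-X_s)-(X_t'-X_s')\|_2=\|\ell^Hf_\theta-\ell^{H'}f_{\theta'}\|_{L^2(\mu)} .
\]
The gradient of $\theta\mapsto\ell^Hf_\theta(\lambda)$ is bounded by $C\ell^H(1+|\log\ell|+|\log\lambda|)\lambda^{-H-1/2}$. Its norm in $L^2(\mu)$ is thus at most $C\ell^H(1+|\log\ell|)$. If $\ell\le u$ with $u\in[1/n,1]$, this is at most $Cu^H\log n$. Moreover, $u^H$ changes by a factor of at most $e$ along the segment from $\theta$ to $\theta'$. Therefore, for $u\in[1/n,1]$ and $|t-s|\le u$,
\begin{equation}\label{eq:coupling}
\begin{aligned}
\|X_t-X_s\|_2+\|X_t'-X_s'\|_2&\le Cu^H,\\
\|(X_t-X_s)-(X_t'-X_s')\|_2&\le Cu^H\,\delta\log n .
\end{aligned}
\end{equation}

\subsubsection*{The linear part and the remainder}
Split $d_0(X)=g+\rho$, where
\[
g=\sum_{i=1}^{3m}\psi_iA_i(X)=\frac1h\Big(\int_0^h-\,2\int_h^{2h}+\int_{2h}^{3h}\Big)X_t\,dt,\qquad
\rho=\sum_{i=1}^{3m}\psi_iL_i\big(X-A_i(X)\big).
\]
Define $g'$ and $\rho'$ from $X'$ in the same way. Apply \eqref{eq:cov} and integrate by parts once in each variable. With $(z_0,z_1,z_2,z_3)=(1,-3,3,-1)$, we get
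\[
\bar q(\theta):=\E[g^2]=\frac{\eta^2h^{2H}}{2(2H+1)(2H+2)}\sum_{i,j=0}^3z_iz_j|i-j|^{2H+2}=\eta^2\kappa(H)h^{2H}.
\]
As $X_0=X'_0=0$, \eqref{eq:coupling} with $u=3h$ gives
\[
\|g\|_2\le Ch^H,\qquad\|g-g'\|_2\le Ch^H\,\delta\log n .
\]
For $t\in I_i$ we have $X_t-A_i(X)=n\int_{I_i}(X_t-X_s)\,ds$. So \eqref{eq:coupling} with $u=1/n$, Lemma \ref{lem:log} and $L_i(0)=0$ give
\[
\|\rho\|_2+\|\rho'\|_2\le Cn^{-H},\qquad\|\rho-\rho'\|_2\le Cn^{-H}\,\delta\log n .
\]
The function $R=q_m-\bar q$ satisfies
\[
R(\theta)=\E[\rho(2g+\rho)],\qquad R(\theta)-R(\theta')=\E[(\rho-\rho')(2g+\rho+\rho')]+2\,\E[\rho'(g-g')].
\]
Since $n^{-H}=h^Hm^{-H}$, the Cauchy--Schwarz inequality yields
\[
|R(\theta)|\le Ch^{2H}m^{-H},\qquad|R(\theta)-R(\theta')|\le Ch^{2H}m^{-H}\,\delta\log n .
\]
The first bound of the proposition follows, because $r_m=R/\bar q$. For the second, write
\[
r_m(\theta)-r_m(\theta')=\frac{R(\theta)-R(\theta')}{\bar q(\theta)}+r_m(\theta')\Big(\frac{\bar q(\theta')}{\bar q(\theta)}-1\Big).
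\]
The last bracket is at most $C\delta\log n$ in absolute value, since $\log\bar q$ has Lipschitz constant at most $C\log n$ and $\delta\log n\le1$. \qed

\subsection{Proof of Proposition \ref{prop:var}}

Put $F(x)=\sum_{k<N}d_k(x)^2$ and $e_k=\sum_i\psi_i\varepsilon_{3km+i}$. We have $\E F(X)=Nq_m(\theta)$, so \eqref{eq:Y} gives
\begin{equation}\label{eq:split}
N\big(\widehat Q_m-q_m(\theta)\big)=\big(F(X)-\E F(X)\big)+2\sum_kd_k(X)e_k+\sum_k\Big(e_k^2-\frac{3\pi^2}m\Big).
\end{equation}
The $e_k$ are i.i.d.\ and independent of $X$. By \eqref{eq:psi} they are centred, with $\E e_k^2=3\pi^2/m$ and $\E e_k^4\le C/m^2$. Also $q_m(\theta)\le Ch^{2H}$ by Proposition \ref{prop:mean}. So the last two terms of \eqref{eq:split} have second moments at most $CNh^{2H}/m$ and $CN/m^2$. As $1/N\le6h$, it remains to prove
\begin{equation}\label{eq:varF}
\Var F(X)\le C\,(h^{2H}+m^{-1})\,\E F(X).
\end{equation}

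By \eqref{eq:p}, the derivative of $d_k$ at $x$ is the signed measure $\nu_k^x=\sum_i\psi_i\,p^x_{3km+i}$, supported in $T_k$. The mean of $p_i^x$ lies within $1/n$ of $i/n$. Hence \eqref{eq:psi} shows that, for every $x$,
\begin{equation}\label{eq:nu}
|\nu_k^x|(T_k)\le4,\qquad\nu_k^x(T_k)=0,\qquad\Big|\int s\,\nu_k^x(ds)\Big|\le\frac4n .
\end{equation}
Let $\Gamma^x_{kl}$ be the right-hand side of \eqref{eq:cov} for $\nu=\nu_k^x$ and $\nu'=\nu_l^x$. The derivative of $F$ at $x$ is $2\sum_kd_k(x)\nu_k^x$, and $F(X)\in L^2$ because $|d_k(x)|\le4\sup_t|x_t|$. Lemma \ref{lem:poincare} and $2|d_kd_l|\le d_k^2+d_l^2$ give
\[
\Var F(X)\le\frac{\pi^2}2\,\E\sum_{k,l}d_k(X)d_l(X)\Gamma^X_{kl}\le\frac{\pi^2}2\Big(\sup_{x,k}\sum_l|\Gamma^x_{kl}|\Big)\E F(X).
\]

We bound these row sums using only \eqref{eq:nu}. Let $j=|k-l|$. If $j\le1$, then $|\Gamma_{kl}^x|\le Ch^{2H}$ directly. If $j\ge2$, the intervals $T_k$ and $T_l$ are at distance at least $jh$. Since $\nu_l^x$ has mass zero, the mean value theorem in $t$ shows that $\varphi(s)=\int|s-t|^{2H}\nu_l^x(dt)$ satisfies
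\[
|\varphi'|\le Ch\,(jh)^{2H-2},\qquad|\varphi''|\le Ch\,(jh)^{2H-3}\qquad\text{on }T_k .
\]
Expand $\varphi$ to first order at an endpoint of $T_k$ and integrate against $\nu_k^x$. By \eqref{eq:nu} and $jh\le1$,
\[
|\Gamma_{kl}^x|\le C\Big(\frac hn\,(jh)^{2H-2}+h^3(jh)^{2H-3}\Big)\le C\big(m^{-1}j^{-2}+h^{2H}j^{2H_+-3}\big).
\]
Both powers of $j$ are summable, since $H_+<1$. This proves \eqref{eq:varF}. \qed

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

As $\Theta$ is bounded and $v_n(H)\ge n^{-1/2}$, we may assume that $n$ exceeds a constant depending only on $\Theta$. Fix $\theta\in\Theta$ and let
\[
m_*=n\,v_n(H)^2=n^{2H/(2H+1)}\in[n^{2H_-/3},n^{2/3}],\qquad\text{so that}\quad mh^{2H}=(m/m_*)^{1+2H}.
\]
By Proposition \ref{prop:mean}, the ratio of $mq_m(\theta)$ to $(m/m_*)^{1+2H}$ is bounded above, and it is bounded away from zero once $m$ exceeds a constant. So there are constants $a\ge1$ and $c_0\in(0,1]$, depending only on $\Theta$, such that for large $n$
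\begin{equation}\label{eq:levels}
mq_m(\theta)\le\tfrac12\ \text{ if }m\le\frac{m_*}a,\qquad
mq_m(\theta)\ge c_0\ \text{ if }m\ge\frac{m_*}a,\qquad
mq_m(\theta)\ge2\ \text{ if }m\ge am_* .
\end{equation}
For large $n$ we also have $4am_*\le n/3$. Define
\[
\Delta=\max\big\{m\,|\widehat Q_m-q_m(\theta)|:\ m\in\{1,2,4,\dots\},\ m\le4am_*\big\}.
\]
By Proposition \ref{prop:var}, each term in this maximum has second moment at most $Cm/n$. Summing over dyadic $m$ gives $\E_\theta\Delta^2\le Cm_*/n=Cv_n(H)^2$. It is therefore enough to prove the pathwise bounds
\begin{equation}\label{eq:goal}
|\widehat H_n-H|\le C\Delta,\qquad|\widehat\eta_n-\eta|\le C\Delta\log n .
\end{equation}
They are trivial if $\Delta>c_0/4$, since $\Theta$ is bounded. Assume from now on that $\Delta\le c_0/4$.

\subsubsection*{The behaviour of $\widehat m$}
By \eqref{eq:levels}, the inequality $m\widehat Q_m\ge1$ fails for every dyadic $m\le m_*/a$ and holds for a dyadic $m\in[am_*,2am_*]$. Hence $m_*/a<\widehat m\le2am_*$.

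\subsubsection*{Completion of proof}
Let $m\in\{\widehat m,2\widehat m\}$. The criterion in \eqref{eq:est} is at most $\Delta$ at $\theta$, hence also at $\widehat\theta_n$. Thus
\begin{equation}\label{eq:match}
m\,|q_m(\widehat\theta_n)-q_m(\theta)|\le2\Delta .
\end{equation}
As $mq_m(\theta)\ge c_0\ge4\Delta$, it follows that $|\log q_m(\widehat\theta_n)-\log q_m(\theta)|\le C\Delta$.

Now $m\ge n^{2H_-/3}/a$. For large $n$, Proposition \ref{prop:mean} therefore shows that $|r_m|\le1/2$ on $\Theta$, and that $\log(1+r_m)$ has Lipschitz constant at most $(\log n)^{-2}$ there. Put
\[
\Lambda(\theta)=2\log\eta+\log\kappa(H),\qquad D=\Delta+(\log n)^{-2}\,|\widehat\theta_n-\theta| .
\]
Since $\log q_m(\theta)=\Lambda(\theta)+2H\log(m/n)+\log(1+r_m(\theta))$, we obtain
\[
\big|\Lambda(\widehat\theta_n)-\Lambda(\theta)+2(\widehat H_n-H)\log(m/n)\big|\le CD\qquad\text{for }m=\widehat m\text{ and }m=2\widehat m .
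\]
Subtracting the two expressions gives $|\widehat H_n-H|\le CD$. Substituting back gives $|\Lambda(\widehat\theta_n)-\Lambda(\theta)|\le CD\log n$. Since $\log\kappa$ is Lipschitz on $[H_-,H_+]$, we deduce $|\widehat\eta_n-\eta|\le CD\log n$. Inserting both bounds in the definition of $D$ yields $D\le\Delta+CD/\log n$. So $D\le2\Delta$ for large $n$, and \eqref{eq:goal} follows. \qed

\appendix

\section{Three Gaussian inequalities}\label{app}

The first inequality takes the place of the high-order expansion of log-integrated variance in \cite{CHLRS}.

\begin{lem}\label{lem:log}
Let $U$ and $V$ be centred, jointly Gaussian, continuous processes on $I_i$, with $\|U_t\|_2\le b$ and $\|V_t\|_2\le b$ for all $t\in I_i$. Then
\[
\|L_i(U)-L_i(V)\|_2\le2e^{8b^2}\sup_{t\in I_i}\|U_t-V_t\|_2 .
\]
\end{lem}

\begin{proof}
Let $G^u=uU+(1-u)V$. Jensen's inequality gives $L_i\ge A_i$, so by \eqref{eq:p},
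\[
|L_i(U)-L_i(V)|\le\int_0^1n\int_{I_i}|U_t-V_t|\,e^{G_t^u-A_i(G^u)}\,dt\,du .
\]
The exponent is a centred Gaussian variable with variance at most $4b^2$, so the exponential has $L^4$ norm at most $e^{8b^2}$. Also $\|U_t-V_t\|_4=3^{1/4}\|U_t-V_t\|_2$. Conclude with the inequalities of Minkowski and Cauchy--Schwarz.
\end{proof}

The second is a standard computation with the Hellinger affinity.

\begin{lem}\label{lem:tv}
Let $P=\bigotimes_{i=1}^d\mathcal N(0,e^{x_i})$ and $Q=\bigotimes_{i=1}^d\mathcal N(0,e^{y_i})$. Then $\dtv(P,Q)^2\le\frac18\sum_i(x_i-y_i)^2$.
\end{lem}

\begin{proof}
The affinity $\alpha=\int\sqrt{dP\,dQ}$ equals $\prod_i\cosh((x_i-y_i)/2)^{-1/2}$. The Cauchy--Schwarz inequality gives $\dtv(P,Q)^2\le1-\alpha^2\le-2\log\alpha$. Finally, $\log\cosh z\le z^2/2$.
\end{proof}

The third is the Gaussian Poincar\'e inequality with a non-optimal constant. The proof is the rotation argument of Maurey and Pisier \cite{Pis}.

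\begin{lem}\label{lem:poincare}
Let $X$ be a centred continuous Gaussian process on $[0,1]$ and $X^*$ an independent copy. If $F:C([0,1])\to\mathbb R$ is continuously Fr\'echet differentiable and $F(X)\in L^2$, then
\[
\Var F(X)\le\frac{\pi^2}8\,\E\big[(DF(X)X^*)^2\big].
\]
\end{lem}

\begin{proof}
Let $G^u=X\sin u+X^*\cos u$ and $\dot G^u=X\cos u-X^*\sin u$. For each $u$, the pair $(G^u,\dot G^u)$ has the law of $(X,X^*)$. Since $F(X)-F(X^*)=\int_0^{\pi/2}DF(G^u)\dot G^u\,du$, Minkowski's inequality gives
\[
\sqrt{2\Var F(X)}=\|F(X)-F(X^*)\|_2\le\frac\pi2\,\|DF(X)X^*\|_2 .\qedhere
\]
\end{proof}

\end{document}
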